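# Inside-Outside Duality for Planar Billiards – The Rate of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract**

As the energy increases to a simple Dirichlet eigenvalue of a planar billiard, one phase of the exterior scattering matrix tends to $2\pi$. We determine how fast. In general, the rate is controlled by the accuracy of finite plane wave expansions of the eigenfunction. For singular corners and curvature jumps we obtain a stretched exponential law with explicit exponent and constant. For the cake billiard we prove the flatness of the phase, the growth of the angular momentum and the vanishing of the scattering solution, which had been observed numerically. The same results hold for the stadium. For the square the phase is not flat, and we find its asymptotics as well.

Let $\Omega\ni0$ be a bounded planar domain whose boundary $\Gamma$ is a piecewise $\mathcal C^2$ Jordan curve without cusps. We impose Dirichlet conditions on both sides of $\Gamma$. The exterior scattering matrix $S(k)$ maps the amplitudes of the incoming waves $H^-_\ell(kr)e^{i\ell\varphi}$ to the outgoing ones. Its eigenvalues are written $e^{-i\theta}$, with $\theta\in[0,2\pi)$. Following a proposal of Doron and Smilansky [3], Eckmann and Pillet [4] proved that $k_0^2$ is an $m$-fold interior eigenvalue if and only if exactly $m$ phases tend to $2\pi$ as $k\uparrow k_0$.

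Dietz, Eckmann, Pillet, Smilansky and Ussishkin [2] studied this limit numerically. For a circular sector, the "cake", they found a cascade of avoided crossings. Their data indicate that $\theta'(k)$ vanishes faster than any power of $k_0-k$, that the angular momentum of the eigenvector grows, and that the scattering solution tends to zero. They expected this behavior to be generic.

The duality has since been extended to other scattering problems [1, 8, 9], and a variant enters recent work on Pólya's inequality [17]. The decay of the far field eigenvalues at a *fixed* frequency is studied in [14]. To our knowledge, no rate has been proved for the limit $k\uparrow k_0$, except where variables separate.

We fix a simple eigenvalue $k_0^2$ with real normalized eigenfunction $\psi$. The phase which tends to $2\pi$ is $\theta(k)$, and we put
$$\varepsilon=k_0^2-k^2>0,\qquad \delta=2\pi-\theta(k).$$
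Let $\mathcal F_N(k)$ be the space of real combinations of the waves $B_\ell=J_\ell(kr)e^{i\ell\varphi}$, $|\ell|\le N$. With $(\cdot,\cdot)$ the scalar product of $L^2(\Omega)$, define
$$\|h\|_\Gamma^2=\min_{H|_\Gamma=h}\int_{\mathbf R^2}\big(|\nabla H|^2+H^2\big),\qquad E_N(k)=\min\{\|v\|_\Gamma^2:\ v\in\mathcal F_N(k),\ (v,\psi)=1\}.$$
Thus $E_N=E_N(k_0)$ is the least squared boundary error of an expansion of order $N$.

Let $\Psi$ map $|w|>1$ conformally onto the exterior of $\Omega$, fixing $\infty$. Let $\rho\in[1,\infty]$ be the supremum of the $R\geq1$ for which $\psi$ continues, as a solution, to the inside of the curve $\Psi(|w|=R)$.

**Theorem 1** *For each $\eta\in(0,1)$ there is a $C$ such that, for $N\ge C$ and $\varepsilon<1/C$,*
$$\varepsilon\le(1-\eta)E_N\ \Rightarrow\ \delta\le\varepsilon^{-1}(C/N)^{2N},\qquad \varepsilon\ge(1+\eta)E_N\ \Rightarrow\ \delta\ge\varepsilon^4(CN)^{-2N}.\tag{1}$$
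*Moreover,*
$$\limsup_{k\uparrow k_0}\frac{\log(1/\delta)}{\log(1/\varepsilon)\,\log\log(1/\varepsilon)}=\frac1{\log\rho}.\tag{2}$$

Our main result gives exact asymptotics when $\psi$ is singular on $\Gamma$. The sign $\sim$ means that the ratio tends to 1.

**Theorem 2** *Let $\Gamma$ be piecewise analytic, and assume that $\psi$ does not continue across all of $\Gamma$. With the explicit constants $p>0$, $K\ge0$ of Section 1,*
$$E_N=(K+o(1))\,N^{-2p}.\tag{3}$$
*If $K>0$, then*
$$\log\frac1\delta\ \sim\ \frac1p\left(\frac K\varepsilon\right)^{1/(2p)}\log\frac1\varepsilon .\tag{4}$$

The three observations of [2] hold in the following quantitative form.

**Theorem 3** *In Theorem 2 let $K>0$, and put $N_*=(K/\varepsilon)^{1/(2p)}$. Let $(v_\ell)$ be the normalized eigenvector of $S(k)$ for the phase $\theta(k)$. For each $\eta>0$, as $k\uparrow k_0$:*

1. *$|\theta'(k)|=O(\delta^{1-\eta})$, which is smaller than any power of $k_0-k$.*
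2. *$\sum_\ell(|\ell|-N_*)^2|v_\ell|^2=o(N_*^2)$. In particular, $\sum_\ell|\ell||v_\ell|^2\sim N_*$.*
3. *The scattering solution with incoming amplitudes $v_\ell$ is $O(\delta^{1/2-\eta})$ in $H^1(D\setminus\overline\Omega)$, for every disc $D$.*

Finally, write $\psi=\sum\psi_\ell B_\ell$ near the origin, with $k=k_0$. The sum $\sum|\psi_\ell|^2$ is finite exactly when $S(k_0)$ has the eigenvalue 1.

**Theorem 4** *One always has $\delta/\varepsilon\to\big(2\sum|\psi_\ell|^2\big)^{-1}$, with $1/\infty=0$. If $\psi=\sum_jc_je^{ik_0\omega_j\cdot x}$ is a finite sum of plane waves with distinct directions, then*
$$\delta\ \sim\ \frac{\varepsilon}{2\sum|c_j|^2}\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)} .$$

Section 1 defines the constants and evaluates them for the billiards of [2]. In Section 2 we work at the eigenenergy and prove (3). In Section 3 we turn to $k<k_0$ and complete the proofs.

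# 1 The Constants and the Examples

Let $\Gamma$ consist of finitely many arcs, each analytic up to and beyond its endpoints. A point of $\Gamma$ is *singular* if $\psi$ does not continue across it as a solution. Only endpoints of the arcs can be singular.

Consider a singular point $z_\nu=\Psi(w_\nu)$ with interior angle $\alpha$. Put
$$\lambda=2-\frac\alpha\pi,\qquad \kappa=\lim_{w\to w_\nu}\frac{|\Psi(w)-z_\nu|}{|w-w_\nu|^\lambda}\in(0,\infty).$$
We use a local coordinate $\zeta=re^{i\varphi}$ in which the tangents to the two sides are $\varphi=0$ and $\varphi=\alpha$. Euler's function is denoted by $x!$.

*Corners ($\alpha\ne\pi$).* If both sides are straight, $\psi$ is a series in the functions $J_{j\pi/\alpha}(k_0r)\sin(j\pi\varphi/\alpha)$. We then take the first $j$ whose term is nonzero and of non-integer order. Otherwise we take $j=1$. Put $\mu=j\pi/\alpha$, and let $b$ be the coefficient of $r^\mu\sin\mu\varphi$ in $\psi$. Define
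$$p_\nu=\lambda\mu=j\Big(\frac{2\pi}\alpha-1\Big),\qquad K_\nu=\frac{b^2\kappa^{2\mu}}{\pi p_\nu}\,(p_\nu!\,\sin\pi\mu)^2\,M(\mu),$$
$$M(\mu)=\pi\beta\Big(\frac\beta2\Big)^{\beta\mu}\Big(\frac{\beta'}2\Big)^{\beta'\mu}\left[\frac{\mu!}{(\frac{\beta\mu}2)!\,(\frac{\beta'\mu-1}2)!}\right]^2 .\tag{5}$$
Here $(\beta,\beta')=(\lambda,2-\lambda)$ for odd $j$, and $(\beta,\beta')=(2-\lambda,\lambda)$ for even $j$.

*Tangential junctions ($\alpha=\pi$).* Let $b$ be the inward normal derivative of $\psi$, and let $\chi_\pm$ be the curvatures of the two sides. Define
$$\mu=p_\nu=2,\qquad K_\nu=\frac{b^2(\chi_+-\chi_-)^2\kappa^4}{2\pi}.$$

The constants of Theorem 2 are
$$p=\min_\nu p_\nu,\qquad K=\sum_{p_\nu=p}K_\nu .$$
If all singular points are corners with straight sides, then $K>0$. For the ground state, Hopf's lemma gives $b\neq0$ at every singular point.

The ground state of the *cake* with radius 1 and angle $2\pi/3$ is singular only at the vertex. There $\mu=3/2$, $\lambda=4/3$, $p=2$ and $M=\pi^2/9$, so that $K=2\pi b^2\kappa^3/9$. The eigenvalue satisfies $\tan k_0=k_0$, and normalizing $J_{3/2}(k_0r)\sin(3\varphi/2)$ gives $b^2=2k_0^2(1+k_0^2)/(3\pi)$.

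To find $\kappa$, place the vertex at $0=\Psi(1)$. The function $(w\Psi'/\Psi)^2$ is real on the unit circle, so by reflection it is rational. Its only pole is at $w=1$, and it equals $1+\lambda^2w/(w-1)^2$. Integrating along a straight side gives
$$\kappa=\frac{2+\lambda}{2-\lambda}\Big(\frac{4-\lambda^2}{16\lambda^2}\Big)^{\lambda/2},$$
hence $\kappa^3=3125/4096$. For the phase analyzed in detail in [2], we therefore obtain
$$\log\frac1\delta\sim\frac12\Big(\frac K\varepsilon\Big)^{1/4}\log\frac1\varepsilon,\qquad K=\frac{3125}{27648}\,k_0^2(1+k_0^2).\tag{6}$$

The ground state of the *stadium* with caps of radius $a$ has four equivalent junctions. It obeys the same law, with $K=2b^2\kappa^4/(\pi a^2)$.

For the ground state of the *square* of side $2a$, Theorem 4 gives
$$\delta\sim2a^2\varepsilon\,\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}.$$
The slope vanishes at $k_0$, but the phase is not flat.

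More generally, the ground state of every *polygon* is covered. If some angle is not of the form $\pi/n$, then (4) holds with $p=2\pi/\alpha-1$, where $\alpha$ is the largest such angle. Otherwise the polygon is a rectangle or one of the three integrable triangles, and $\psi$ is a finite sum of plane waves.

# 2 Finite Expansions at the Eigenenergy

Upper bounds for the error of such expansions, with the exterior angle in the exponent, are known [5, 11]. Here we need the exact asymptotics. Throughout, $k$ is close to $k_0$. We write $u_0=\partial_n\psi$ for the outward normal derivative and $\langle\cdot,\cdot\rangle$ for the pairing on $\Gamma$.

Let $n=\max(|\ell|,1)$. The power series of $J_\ell$ and orthogonality on a small disc about $0$ give, for any fixed disc $D$,
$$\|B_\ell\|_{H^1(D)}+\|\partial_kB_\ell\|_{H^1(D)}\le(C/n)^n,\qquad |g_\ell|\le(Cn)^n\Big\|\sum g_{\ell'}B_{\ell'}\Big\|_{L^2(\Omega)}.\tag{7}$$
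If $v\in H^1(\Omega)$ solves $(\Delta+k^2)v=0$, then
$$\langle u_0,v\rangle=-\varepsilon(v,\psi),\qquad\|v-(v,\psi)\psi\|_{H^1(\Omega)}\le C\|v\|_\Gamma .\tag{8}$$
The first relation is Green's formula. The second holds because the Dirichlet resolvent is uniformly bounded on $\psi^\perp$. For $k<k_0$ they imply $\|v\|_{H^1}\le C\varepsilon^{-1}\|v\|_\Gamma$.

Let $\mathcal G_k$ be the outgoing free resolvent. Suppose that $F\in H^{-1}(\mathbf R^2)$ is supported in $\overline\Omega$ and annihilates all the $B_\ell$. By the addition theorem and unique continuation, $\mathcal G_kF$ vanishes outside $\Omega$, so it lies in $H^1_0(\Omega)$. This has two consequences:

* Finite sums of the $B_\ell$ are dense among the solutions in $H^1(\Omega)$. In particular, $E_N\to0$.
* A density in $H^{-1/2}(\Gamma)$ which annihilates all the $B_\ell$ is zero if $k<k_0$, and is a multiple of $u_0$ if $k=k_0$.

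We use the following theorem of Vekua [18]. On a simply connected domain $D\ni0$, the formula
$$V_kg(z)=\operatorname{Re}\Big[g(z)-\int_0^zg(t)\,\partial_tJ_0\big(k\sqrt{(z-t)\bar z}\,\big)\,dt\Big]\tag{9}$$
is a bijection from holomorphic functions with $g(0)\in\mathbf R$ onto real solutions. Every such solution has the form $U(z,\bar z)$, with $U$ holomorphic on the product of $D$ and its mirror image, and $g(z)=2U(z,0)-U(0,0)$. Polynomials of degree at most $N$ correspond to $\mathcal F_N(k)$.

Let $\mathcal D$ be the real Hilbert space of such $g$ on $\Omega$, with $\|g\|^2=g(0)^2+\int_\Omega|g'|^2<\infty$. Then $|g(t)|\le C\|g\|(1+|\log d(t)|)$, where $d$ is the distance to $\Gamma$. The paths in (9) can be chosen of bounded length, with $d(t)$ at least a constant times the remaining length. By dominated convergence, $V_k-\operatorname{Re}:\mathcal D\to H^1(\Omega)$ is compact. It is also Lipschitz in $k$.

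Being injective, $V_k$ is therefore bounded below. By the density above, it maps $\mathcal D$ onto the $H^1$ solutions, and polynomials are dense in $\mathcal D$. We put $V=V_{k_0}$ and $f=V^{-1}\psi$.

**Lemma 1** *For large $N$, $|E_N(k)^{1/2}-E_N^{1/2}|\le C\varepsilon$.*

**Proof.** Let $VP$ be the minimizer for $E_N$. By (8), the polynomial $P$ is bounded in $\mathcal D$. Hence $V_kP=VP+O(\varepsilon)$ in $H^1$, and normalizing gives $E_N(k)^{1/2}\le E_N^{1/2}+C\varepsilon$. Now exchange $k$ and $k_0$. ∎

Let $F_n$ be the Faber polynomials of $\Omega$. The Grunsky matrix $G_{mn}$ is defined by
$$\log\frac{\Psi(w)-\Psi(\omega)}{w-\omega}=\text{const}-\sum_{m,n\ge1}\frac{G_{mn}}{\sqrt{mn}}\,w^{-m}\omega^{-n}.$$
It is symmetric, and $\|G\|<1$ on $\ell^2$ because $\Gamma$ is a quasicircle [15, §9.4]. Hence $Qx=x+\overline{Gx}$ is positive definite for the real scalar product $\operatorname{Re}\langle\cdot,\cdot\rangle$ of $\ell^2$. The Faber coefficients of $f$ are
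$$a_n=\frac1{2\pi i}\oint_{|w|=1} f(\Psi(w))\,w^{-n-1}dw.$$

**Lemma 2** *As $N\to\infty$,*
$$E_N=(2\pi+o(1))\min\{\operatorname{Re}\langle x,Qx\rangle:\ x_n=\sqrt n\,a_n\text{ for }n>N\}.$$

**Proof.** Extend $\operatorname{Re}g$ to a bounded harmonic function outside $\Omega$. Let $q_0(g)$ be $g(0)^2$ plus the Dirichlet integral of the result over the plane. For a polynomial $g=\text{const}+\sum x_nF_n/\sqrt n$ one has
$$g\circ\Psi=\text{const}+\sum_n\big(x_nw^n+(Gx)_nw^{-n}\big)/\sqrt n .$$
The interior integral is $\pi(\|x\|^2-\|Gx\|^2)$, by the area formula. The exterior one is $\pi\|\bar x+Gx\|^2$. Thus $q_0(g)=g(0)^2+2\pi\operatorname{Re}\langle x,Qx\rangle$. By density, the map $g\mapsto x$ identifies $\mathcal D$ modulo constants with $\ell^2$, and the formula holds on $\mathcal D$.

Put $q(g)=\|Vg\|_\Gamma^2+(Vg,\psi)^2$. By (8), both $q$ and $q_0$ define norms equivalent to that of $\mathcal D$. Their difference is compact. Indeed, $V-\operatorname{Re}$ is compact, and on either side of $\Gamma$ the Dirichlet-to-Neumann maps of $\Delta$ and $\Delta-1$ differ by a compact operator.

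We may assume that $f$ is not a polynomial. Let $g_N$ be the error of the best approximation of $f$ by polynomials of degree $N$, in either norm. It is orthogonal to these polynomials, so $g_N/\|g_N\|$ tends weakly to zero. Hence $q(g_N)\sim q_0(g_N)$, and the two minima are asymptotically equal.

Finally, $E_N$ is the minimum of $q(f-P)$ under the constraint $(V(f-P),\psi)=0$. The unconstrained minimizer satisfies $(Vg_N,\psi)=o(\|g_N\|)$. The constraint is restored by subtracting $o(\|g_N\|)$ times a fixed polynomial. ∎

For the rest of this section we assume the hypotheses of Theorem 2.

**Lemma 3** *One has $a_n=\sum_\nu(A_\nu+o(1))\,w_\nu^{-n}n^{-p_\nu-1}$. At a corner,*
$$A_\nu=-i^{j-1}\,b\,\kappa^\mu\,p_\nu!\,\sin(\pi\mu)/\pi ,$$
*and at a tangential junction, $|A_\nu|=|b(\chi_+-\chi_-)|\kappa^2/\pi$.*

**Proof.** *Step 1: the expansion of $\psi$.* Consider the solutions
$$s_\mu=\mu!\,(2/k_0)^\mu J_\mu(k_0r)e^{i\mu\varphi}=\zeta^\mu e_\mu(\zeta\bar\zeta),$$
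where $e_\mu$ is entire and $e_\mu(0)=1$. Put
$$\psi_{\rm sing}=b\operatorname{Im}s_\mu\quad(\alpha\ne\pi),\qquad\psi_{\rm sing}=\frac{b(\chi_+-\chi_-)}{2\pi}\operatorname{Im}\partial_\mu s_\mu\big|_{\mu=2}\quad(\alpha=\pi).$$
We claim that $\psi$ continues to a small sector $\Sigma$: $-\eta<\varphi<\alpha+\eta$, and that there
$$\psi=\psi_{\rm reg}+\psi_{\rm sing}+\tilde\psi,\qquad\tilde\psi=O(r^{\mu'}).\tag{10}$$
Here $\psi_{\rm reg}$ is an entire solution and $\mu'>\mu$ is not an integer. For straight sides this follows from the Bessel series.

For curved sides, map a neighborhood of $z_\nu$ in $\Omega$ conformally onto a half-disc by $X=\zeta^{\pi/\alpha}(1+O(r^{\eta}))$. This expansion may be differentiated, and for $\alpha=\pi$ any $\eta<1$ is allowed [10]. We use a standard consequence of the Green representation in the half-disc. Let $s>0$ be a non-integer. If a bounded function is $O(|X|^s)$ on the diameter and has Laplacian $O(|X|^{s-2})$, then it equals
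$$\sum_{1\le n<s}c_n\operatorname{Im}X^n+O(|X|^s).$$
Since $\Delta_X\psi=O(|X|^{2\alpha/\pi-2}|\psi|)$, finitely many applications give $\psi=b\operatorname{Im}X+O(|X|^{s})$ with some $s>1$. For $\alpha\ne\pi$ this is (10) inside $\Omega$, with $\psi_{\rm reg}=0$.

For $\alpha=\pi$, write $\zeta=x+iy$, so that $\Gamma$ is $y=\chi_\pm x^2/2+O(|x|^3)$ for $\pm x>0$. The same argument gives $\psi=by+O(r^{2-\eta})$ for every $\eta>0$. The solution
$$\psi_1=b\,\frac{\sin k_0y}{k_0}-\frac{b\chi_+}2\operatorname{Re}s_2+\psi_{\rm sing}$$
is $O(r^3|\log r|)$ on $\Gamma$, and $\psi-\psi_1=O(r^{2-\eta})$. One more application gives $\psi-\psi_1=c\operatorname{Im}s_2+O(r^{3-\eta})$. This is again (10) inside $\Omega$.

In both cases the boundary values of $\tilde\psi$ are those of $-\psi_{\rm reg}-\psi_{\rm sing}$. They are analytic in the arclength, and remain $O(r^{\mu'})$ in complex discs of radius $cr$. Rescale to $r=1$ and apply analytic regularity at the boundary [13]. This continues $\tilde\psi$ to a distance $c'r$ beyond each side, with the same bound, and proves the claim.

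*Step 2: the expansion of $f$.* Apply $V^{-1}$ to (10) on $\Omega\cup\Sigma$, using $g=2U(z,0)-U(0,0)$. The first term gives an entire function. The function $\operatorname{Im}s_\mu$ gives $-i\zeta^\mu(1+O(\zeta))$ plus an entire function. Differentiation in $\mu$ covers the case $\alpha=\pi$.

For $g=V^{-1}\tilde\psi$, differentiating (9) gives
$$2\partial_z^m\tilde\psi=g^{(m)}+O\Big(|g|+\dots+|g^{(m-1)}|+\int_0^z|g|\,|dt|\Big).$$
In a slightly smaller sector, interior estimates bound the left side by $O(r^{\mu'-m})$. For $m=1$, Gronwall's inequality along rays shows that $g$ is bounded. By induction, $g^{(m)}=O(1+r^{\mu'-m})$. Taking $m=\lceil\mu'\rceil$ and integrating, we find that $g$ is a polynomial plus $O(r^{\mu'})$.

Thus, up to a function holomorphic near $z_\nu$ and a term $O(r^{\mu''})$ with $\mu''>\mu$,
$$f=-ib\,\zeta^\mu\qquad\text{or}\qquad f=-\frac{ib(\chi_+-\chi_-)}{2\pi}\,\zeta^2\log\zeta .$$
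At nonsingular points, $f$ continues across $\Gamma$ by Vekua's theorem.

*Step 3: the contour integral.* Push the contour for $a_n$ into $|w|>1$, except at the points $w_\nu$. With $w=w_\nu e^s$, it meets $w_\nu$ along two rays $\arg s=\pm(\pi/2-\eta')$, whose images lie in $\Sigma$. The rest of the contour and the holomorphic terms contribute $O(e^{-cn})$. The remainders contribute $O(n^{-\lambda\mu''-1})$.

For the singular term, fold both rays onto $s>0$. On the upper and lower banks,
$$\zeta=\kappa s^\lambda e^{i(\alpha/2\mp\pi)}(1+o(1)).$$
The jump of $-ib\zeta^\mu$ is therefore $-2i\cdot i^{j-1}b\kappa^\mu s^{p_\nu}(\sin\pi\mu+o(1))$. In the logarithmic case the jump is asymptotic to a constant of modulus $|b(\chi_+-\chi_-)|\kappa^2$ times $s^2$. Integration against $w_\nu^{-n}e^{-ns}ds/(2\pi i)$ gives the result. ∎

Next we need the scaling limit of $G$. For $\alpha\ne\pi$, Johansson and Viklund [7, Theorem 1.7] found the corresponding asymptotics of the matrix entries. We give a direct proof of the operator statement, which includes $\alpha=\pi$.

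Define the isometry $\iota_N:\ell^2\to L^2(0,\infty)$ by $\iota_Nx(y)=\sqrt N\,x_{\lceil Ny\rceil}$. Let $G_\lambda$ be the real Mellin multiplier which acts on $y^{-1/2+i\xi}$ by
$$\sigma(\xi)=\frac{\sinh(\pi(\lambda-1)\xi/\lambda)}{\sinh(\pi\xi/\lambda)} .$$

**Lemma 4** *Let $G^\nu_{mn}=w_\nu^{-m-n}G_{mn}$. Then $\iota_NG^\nu\iota_N^*\to G_\lambda$ strongly.*

**Proof.** After a rotation of $w$, we may take $w_\nu=1$. On the half-strip $\Pi_N=\{\operatorname{Re}s>0,\ |\operatorname{Im}s|<\pi N\}$ put
$$Z_N(s)=cN^\lambda\big(\Psi(e^{s/N})-z_\nu\big),\qquad W_N(s)=N(e^{s/N}-1).$$
At a Dini-smooth corner, $(\Psi-z_\nu)/(w-1)^\lambda$ and $\Psi'/(w-1)^{\lambda-1}$ are continuous and nonzero [16, Theorem 3.9]. So, for a suitable $c$, we have $Z_N\to s^\lambda$ and $|Z_N'|\le C|s|^{\lambda-1}$ on bounded sets. Also $|Z_N|\ge c'|s|^\lambda$ on $\Pi_N$.

Let $x^s_n=N^{-1}\sqrt n\,e^{-ns/N}$, so that $\iota_Nx^s\to h_s=\sqrt y\,e^{-sy}$. By the definition of $G$,
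$$L_N(s,s'):=\sum G_{mn}x^s_mx^{s'}_n=\frac{W_N'(s)W_N'(s')}{(W_N(s)-W_N(s'))^2}-\frac{Z_N'(s)Z_N'(s')}{(Z_N(s)-Z_N(s'))^2}.$$
For $s,s'>0$ and $t=\log(s'/s)$, this converges to
$$L(s,s')=\frac1{4ss'}\Big(\frac1{\sinh^2(t/2)}-\frac{\lambda^2}{\sinh^2(\lambda t/2)}\Big)=\frac1{2ss'}\int_{\mathbf R}\xi\Big(\coth\frac{\pi\xi}\lambda-\coth\pi\xi\Big)e^{i\xi t}d\xi .$$
The second equality follows from $\int\xi(\coth\pi\xi-\operatorname{sgn}\xi)e^{i\xi t}d\xi=2/t^2-1/(2\sinh^2(t/2))$.

By the Mellin–Plancherel formula and $|(i\xi)!|^2=\pi\xi/\sinh\pi\xi$, we have $L(s,s')=\langle h_s,G_\lambda h_{s'}\rangle$. The $h_s$ span a dense subspace and $\|G\|<1$, so the operators converge weakly.

It remains to show that the norms converge. For fixed $s'>0$, Parseval's formula gives
$$\pi\|Gx^{s'}\|^2=\int_{\Pi_N}|L_N(s,s')|^2dA(s),\qquad\pi\|G_\lambda h_{s'}\|^2=\int_{\operatorname{Re}s>0}|L(s,s')|^2dA(s).$$
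On $|s|<R$ the integrals converge by dominated convergence, using the maximum principle near $s=s'$. On $|s|>R$ we change variables by the univalent maps $W_N$ and $Z_N$ in the two terms. This bounds the tail by $O(R^{-2}+R^{-2\lambda})$, uniformly in $N$. ∎

**Proof of (3).** For each $\nu$ with $p_\nu=p$, let $X_\nu\in L^2(0,\infty)$ minimize $\operatorname{Re}\langle X,X+G_\lambda\bar X\rangle$ under the condition $X=A_\nu y^{-p-1/2}$ for $y>1$. Call the minimum $I_\nu$. The Euler equation says that $X_\nu+G_\lambda\bar X_\nu$ vanishes on $(0,1)$.

Put $(T_\nu X)_n=w_\nu^{-n}(\iota_N^*X)_n$ and $x=N^{-p}\sum_\nu T_\nu X_\nu$. Lemma 4 gives
$$QT_\nu X-T_\nu(X+G_\lambda\bar X)\to0 .$$
Thus $((Qx)_n)_{n\le N}$ has norm $o(N^{-p})$. By Lemma 3, so does $(x_n-\sqrt n\,a_n)_{n>N}$. Since $Q$ is positive definite, $x$ is within $o(N^{-p})$ of the minimizer in Lemma 2.

For $\nu\ne\nu'$ we have $\langle T_\nu X,T_{\nu'}X'\rangle\to0$, as one sees by summing geometric series when $X,X'$ are step functions. Therefore
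$$N^{2p}E_N\to2\pi\sum_\nu I_\nu .$$

We compute $I_\nu$ by Wiener–Hopf factorization. At a corner, $A_\nu$ is real for odd $j$ and imaginary for even $j$. The relevant multiplier is then $1+\sigma$ or $1-\sigma$, respectively. In both cases its value at $\xi=\lambda t$ is
$$\frac{2\sinh(\pi\beta t/2)\cosh(\pi\beta't/2)}{\sinh\pi t}=|M(it)|,$$
by the reflection formulas for Euler's function. At a junction, $\sigma=0$, and we take $M=1$.

Since $\beta+\beta'=2$, Stirling's formula shows that $M^{1/2}$ and its reciprocal are bounded and holomorphic in the right half-plane. Pass to the function $y^{1/2}X(y)$ of the variable $\log y$, and let $\Theta$ be the Fourier multiplier $M(-i\xi/\lambda)^{1/2}$. The quadratic form is $\|\Theta X\|^2$.

Both $\Theta$ and $\Theta^{-1}$ preserve functions supported in $\log y\le0$. Hence $\Theta X$ can be chosen freely there. For $\log y>0$ it equals $A_\nu M(p/\lambda)^{1/2}e^{-p\log y}$. So $I_\nu=|A_\nu|^2M(\mu)/(2p)$, that is, $2\pi I_\nu=K_\nu$. ∎

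# 3 The Scattering Phase Below the Eigenenergy

Let $\mathbf A=\mathbf Y+i\mathbf J:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ be the single layer operator of $\mathcal G_k$, split into its real and imaginary parts. It is smooth in $k$, and invertible for $k<k_0$ close to $k_0$.

We give $H^{-1/2}(\Gamma)$ the norm dual to $\|\cdot\|_\Gamma$. Its square is the single layer form of $1-\Delta$, so $\langle u,\mathbf Yu\rangle-\|u\|^2$ is a compact form [12]. With the moments $m_\ell(u)=\langle u,\bar B_\ell\rangle$, the addition theorem gives
$$\mathbf Ju=\tfrac14\sum m_\ell(u)B_\ell,\qquad\langle u,\mathbf Ju\rangle=\tfrac14\|m(u)\|^2,\qquad S=1-\tfrac i2\,m\mathbf A^{-1}m^* .$$

Extend $\psi$ by zero. The single layer potential of $u_0$ is then $\psi-\varepsilon\mathcal G_k\psi$. It follows that
$$\mathbf Yu_0=O(\varepsilon),\qquad\langle u_0,\mathbf Yu_0\rangle=-\varepsilon+O(\varepsilon^2),\qquad\|m(u_0)\|=O(\varepsilon),$$
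where the last bound uses (7) and (8). We decompose real densities as $u=au_0+u_1$ with $u_1\perp u_0$. Then
$$\langle u,\mathbf Yu\rangle=-a^2\varepsilon(1+O(\varepsilon))+O(\varepsilon|a|\,\|u_1\|)+\langle u_1,\mathbf Yu_1\rangle .\tag{11}$$

**Lemma 5** *Let $k\to k_0$, and let $u_1\perp u_0$ satisfy $m_\ell(u_1)=o(\|u_1\|)$ for each fixed $\ell$. Then $\langle u_1,\mathbf Yu_1\rangle=(1+o(1))\|u_1\|^2$.*

**Proof.** A weak limit of $u_1/\|u_1\|$ has vanishing moments at $k_0$, so it is a multiple of $u_0$. It is also orthogonal to $u_0$, hence zero. The compact part of the form therefore tends to zero. ∎

The next lemma is a form of the variational principle of [4].

**Lemma 6** *Put $\tau=\cot(\delta/2)$. Then*
$$\tau=\max_{u\ne0}\frac{-\langle u,\mathbf Yu\rangle}{\langle u,\mathbf Ju\rangle}.$$
*A maximizer solves $(\mathbf Y+\tau\mathbf J)u=0$, and $m(u)$ is an eigenvector of $S(k)$ for the phase $\theta(k)$.*

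**Proof.** Let $\tau'$ be real. If $(\mathbf Y+\tau'\mathbf J)u=0$, the formula for $S$ gives $Sm(u)=\frac{\tau'+i}{\tau'-i}\,m(u)$. Conversely, if $Sv=\frac{\tau'+i}{\tau'-i}v$, then $u=\mathbf A^{-1}m^*v$ solves this equation.

The quotient is positive at $u_0$. Its supremum is attained, because $\mathbf J$ is compact and strictly positive, while $\mathbf Y$ is positive definite up to a compact operator. The maximum is thus the largest such $\tau'$, which belongs to the phase closest to $2\pi$. ∎

**Proof of Theorem 1.** It suffices to prove (1) along sequences $\varepsilon\to0$, $N\to\infty$. Let $\mathcal W_N$ be the space of densities with $m_\ell(u)=0$ for $|\ell|\le N$. By duality,
$$\operatorname{dist}(u,\mathcal W_N)=\max_{v\in\mathcal F_N(k)}\frac{\langle u,v\rangle}{\|v\|_\Gamma}.\tag{12}$$
For $u=u_0$, (8) shows that this distance is
$$d=\varepsilon/E_N(k)^{1/2}.$$

If $u=au_0+u_1\in\mathcal W_N$, then $\|u_1\|\ge|a|d$, and $m_\ell(u_1)=O(|a|\varepsilon)$ for fixed $\ell$. Since $E_N(k)\to0$, Lemma 5 applies. So (11) becomes
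$$\langle u,\mathbf Yu\rangle=(1+o(1))\|u_1\|^2-(1+o(1))a^2\varepsilon,\qquad u\in\mathcal W_N.\tag{13}$$

Suppose $\varepsilon\le(1-\eta)E_N$. Lemma 1 gives $d^2\le(1-\eta/2)\varepsilon$. Rescaling the projection of $u_0$ onto $\mathcal W_N$, we find $u=u_0+u_1\in\mathcal W_N$ with $\|u_1\|\sim d$. By (13), $\langle u,\mathbf Yu\rangle\le-\eta\varepsilon/3$. By (7), $\langle u,\mathbf Ju\rangle\le(C/N)^{2N}$. Lemma 6 gives the upper bound on $\delta$.

Suppose $\varepsilon\ge(1+\eta)E_N$. Then $d^2\ge(1+\eta/2)\varepsilon$, and (13) gives $\langle u,\mathbf Yu\rangle\ge c\varepsilon\|u\|^2$ on $\mathcal W_N$. A maximizer $u$ in Lemma 6, of norm 1, has $\langle u,\mathbf Yu\rangle<0$. Since $\mathbf Y$ is bounded, its distance to $\mathcal W_N$ is at least $c'\varepsilon$. By (7), (8) and (12), this distance is at most $\varepsilon^{-1}(CN)^N\|m(u)\|$. Hence
$$\|m(u)\|\ge\varepsilon^2(CN)^{-N},\tag{14}$$
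and Lemma 6 gives the lower bound on $\delta$.

It remains to prove (2). By Vekua's theorem, $f$ and $\psi$ continue to the same level curves of $\Psi$. The classical convergence theorem for Faber series gives $\limsup|a_n|^{1/n}=1/\rho$. By Lemma 2, $\limsup E_N^{1/(2N)}=1/\rho$.

For $R>\rho$, there are infinitely many $N$ with $E_N\ge R^{-2N}$. Taking $\varepsilon=R^{-2N}/2$ in the first part of (1) shows that the limsup in (2) is at least $1/\log R$. For $1<R<\rho$, take the least $N$ with $R^{-2N}\le\varepsilon/2$. The second part of (1) shows that the limsup is at most $1/\log R$. ∎

**Proof of Theorem 2.** By (3), we may apply (1) with $N=\lfloor(1\pm\eta)N_*\rfloor$ for every $\eta\in(0,1)$. Hence $\log(1/\delta)\sim2N_*\log N_*$, which is (4). ∎

**Proof of Theorem 3.** Write $N=N_*$ and $t=1/\tau$, so that $t=N^{-2N+o(N)}$. Let $u$ be a maximizer of norm 1, and let $m=m(u)$. We have $\|m\|^2=-4t\langle u,\mathbf Yu\rangle\le Ct$. Together with (14), this gives $\|m\|=N^{-N+o(N)}$.

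The solution $\sum m_\ell B_\ell$ has boundary value $-4t\mathbf Yu$. Hence (7) and (8) give, with $n=\max(|\ell|,1)$,
$$|m_\ell|\le\min\{(C/n)^n,\ \varepsilon^{-1}t\,(Cn)^n\}.\tag{15}$$
Divide by $\|m\|$. Use the first bound for $n\ge(1+\eta)N$ and the second for $n\le(1-\eta)N$. The contribution of these $\ell$ to the sum in statement 2 tends to zero, which proves that statement. It holds for any origin, because a translation acts on $v$ by a unitary operator whose commutator with $|\ell|$ is bounded.

Splitting the sum at $n=N$, we also obtain from (15), for any fixed $C'$,
$$\sum_\ell|m_\ell|\,(C'/n)^n\le t^{1+o(1)}.\tag{16}$$
Regard $(\mathbf J+t\mathbf Y)u$ as a potential in the plane. It vanishes on $\Gamma$, and its incoming amplitudes are $(1-it)m_\ell/8$. By (7) and (16), its norm in $H^1(D)$ is at most $t^{1+o(1)}$. Division by $\|m\|$ proves statement 3.

The eigenvalue $e^{-i\theta(k)}$ is simple and isolated, so $\tau$ is differentiable. For fixed $u$, the function $k'\mapsto\langle u,(\mathbf Y_{k'}+\tau(k')\mathbf J_{k'})u\rangle$ is nonnegative and vanishes at $k'=k$. Therefore
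$$\tfrac14\|m\|^2\,\partial_k\tau=-\langle u,\partial_k\mathbf Y\,u\rangle-\tfrac\tau2\operatorname{Re}\sum\bar m_\ell\,\partial_km_\ell .$$
By (7) and (16), the right side is at most $t^{o(1)}$ in modulus. So $|\partial_k\tau|\le\tau^{1+o(1)}$. Since $\theta'=2\partial_k\tau/(1+\tau^2)$, statement 1 follows. ∎

**Proof of Theorem 4.** Lemma 5 implies, by contradiction, that
$$\langle u_1,\mathbf Yu_1\rangle\ge\tfrac12\|u_1\|^2-C\|m(u_1)\|^2$$
for all $u_1\perp u_0$ and $k$ near $k_0$. Insert this and (11) into $\langle u,(\mathbf Y+\tau\mathbf J)u\rangle=0$, where $u$ is a maximizer. Since $\tau\to\infty$, we find that $a\ne0$. Normalizing $a=1$, we obtain
$$\|u_1\|=O(\sqrt\varepsilon),\qquad\|m(u)\|^2\le(2+o(1))\,\delta\varepsilon .$$

Put $g=-\tau m(u)/4$ and $v=\sum g_\ell B_\ell$. The boundary value of $v$ is $\mathbf Yu=O(\sqrt\varepsilon)$, and
$$(v,\psi)=-\langle u_0,\mathbf Yu\rangle/\varepsilon=1+O(\sqrt\varepsilon).$$
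By (8),
$$v=\psi+O(\sqrt\varepsilon)\ \text{ in }H^1(\Omega),\qquad 2\delta\|g\|^2\le(1+o(1))\,\varepsilon .\tag{17}$$

Conversely, let $v'=\sum g'_\ell B_\ell$ satisfy $(v',\psi)\to1$ and $\|v'\|_\Gamma=o(\sqrt\varepsilon)$. Then
$$(1+o(1))\varepsilon=-\langle u,v'\rangle+\langle u_1,v'\rangle\le\|m(u)\|\,\|g'\|+o(\varepsilon),$$
so that
$$2\delta\|g'\|^2\ge(1+o(1))\,\varepsilon .\tag{18}$$

By (17), $g_\ell\to\psi_\ell$ for each $\ell$, and Fatou's lemma gives the upper bound for $\delta/\varepsilon$. If $\sum|\psi_\ell|^2<\infty$, then (18) with $g'_\ell=\psi_\ell$ gives the matching lower bound.

For a finite sum of plane waves, $\sum_{|\ell|\le N}|\psi_\ell|^2\sim2N\sum|c_j|^2$. At wave number $k$ one has $\sum\psi_\ell B_\ell=\psi+O(\varepsilon)$ in $H^1(\Omega)$. Put
$$N_0=\frac{\log(1/\varepsilon)}{2\log\log(1/\varepsilon)},\qquad\text{so that}\qquad N_0^{N_0}=\varepsilon^{-1/2+o(1)}.$$
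By (7), the truncation of this series at $(1+\eta)N_0$ is admissible in (18). By (7) and (17), $g_\ell-\psi_\ell\to0$ uniformly for $|\ell|\le(1-\eta)N_0$. Letting $\eta\to0$, we obtain $\delta\sim\varepsilon/(4N_0\sum|c_j|^2)$. ∎

# 4 Discussion

The results give the cascade of avoided crossings in [2] a quantitative meaning. Under the hypotheses of Theorem 3, the eigenvector at distance $\varepsilon$ below the eigenenergy is concentrated at the angular momentum $N$ for which $E_N\approx\varepsilon$. The phase then has the size $N^{-2N+o(N)}$ typical of an evanescent wave of that order. A power law for the approximation error thus becomes a stretched exponential for the phase. The square behaves differently because its approximation error is already superexponentially small.

The law also measures the error made when one locates an eigenenergy by waiting until $\delta$ falls to a small threshold. Inverting (4) gives
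$$\varepsilon\sim K\left(\frac{2\log\log(1/\delta)}{\log(1/\delta)}\right)^{2p}.$$
For the cake and the stadium, doubling the number of digits in the threshold asymptotically reduces the error by a factor of only 16.

We have treated simple eigenvalues only. Equation (4) gives the leading term of $\log\delta$, and we claim no accuracy for it at moderate $\varepsilon$. When $K=0$, which can happen for curved sides, (1) and (3) give only a lower bound on $\delta$.
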